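\documentclass[prd,aps,onecolumn]{revtex4-1}
\usepackage{amsfonts,amsmath,amssymb,bm}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Nonlinear magnetic stability of an electroweak electron-positron plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study magnetic fields of finite amplitude in an electron-positron plasma where the Fermi interaction creates a uniform parity violating potential. We prove, to all orders in the field and in this potential, that a static field changes the grand potential by at most $\kappa$ times the magnetic energy, and we find $\kappa$ explicitly. At temperatures $T\geq\mu/20$, where $\mu$ is the chemical potential, $\kappa<0.37$ for fields of any shape and strength. For the degenerate relativistic gas in a magnetar, $\kappa<0.8$ down to $T=0$ for all fields with wave numbers below $\mu/5$ and $eB\leq\mu^2/10$. Thus the field-free state is the unique minimum of the free energy in these classes. If the plasma starts in equilibrium with a seed field, the root mean square field can never grow by more than a factor of 3 in a magnetar, or 1.3 in the hot plasma.
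\end{abstract}

\maketitle

It was argued in Ref.~\cite{BRS} that weak interactions give an equilibrium plasma a Chern-Simons (CS) term, which makes a magnetic field grow in the early universe and in neutron stars. Dvornikov~\cite{Dvo} calculated the corresponding photon form factor $\Pi_2$ in an electron-positron ($e^-e^+$) plasma to first order in the Fermi constant $G_\mathrm{F}$. He found that it vanishes in the static limit, and concluded that long waves of small amplitude are not amplified. The issue is still debated, since a nonzero static $\Pi_2$ was recently obtained again in Ref.~\cite{WLB}. We prove a nonlinear version of the no-go statement, which needs no expansion in the amplitude, the gradients, or the frequency of the field.

The absence of an equilibrium current along a uniform field is well established~\cite{Vil,HLR,Yam,Zub,Bra1}, but it does not imply stability. Local currents do flow in a nonuniform field~\cite{Ibe,Bra2}, and a degenerate gas can support self-consistent magnetized states and domains~\cite{LCCC,SuhMat}. For general nonuniform fields there are bounds on the vacuum determinant~\cite{Fry}, constructions of the regularized energy and free energy of the Dirac sea~\cite{GHLS,Mor}, and semiclassical estimates for nonrelativistic fermions in a self-generated field~\cite{EFS,Ivr}. The energy of a Fermi sea was bounded in Ref.~\cite{FLLS} for scalar potentials. To our knowledge, nonlinear magnetic stability of a dense relativistic plasma at the physical charge has not been shown before.

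In a uniform isotropic plasma, the direct and exchange self-energies of the Fermi theory do not depend on the momentum~\cite{NotRaf,BRS}. They shift the chemical potential $\mu$ and the mass $m$, and they add an axial potential $V_5$ of the order of $G_\mathrm{F}$ times the density. These are the insertions held responsible for the instability in Refs.~\cite{BRS,WLB}. We keep them to all orders, treating $m$, $\mu$, and $V_5$ as given constants. The one-particle Hamiltonian is
\begin{equation}\label{H}
  H=\gamma^5(D-V_5)+\gamma^0m,\qquad D=\bm{\sigma}\cdot\bP,\qquad \bP=-\ii\nabla-e\mathbf{A}.
\end{equation}
Here $\mathbf{A}$ is any smooth periodic vector potential with an arbitrarily large cell. We write $\bm{\cB}=e\mathbf{B}=e\nabla\times\mathbf{A}$, denote the spatial mean by $\langle\cdots\rangle$, and denote the trace per unit volume over two-component spinors by $\tau$. The prefix $\delta$ means that the value at $\mathbf{A}=0$ is subtracted.

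Each eigenvalue $\lambda$ of $D$ gives two levels $\pm\cE$ of $H$, with $\cE^2=(\lambda-V_5)^2+m^2$. Hence the grand potential per unit volume, with the Dirac sea included, is
\begin{equation}\label{Omega}
  \Omega[\mathbf{A}]=\tau\sum_{i=0}^3c_i\,\varphi_T\Big(\sqrt{(D-V_5)^2+m_i^2}\Big),\qquad
  \varphi_T(\cE)=-T\ln\Big(2\cosh\frac{\cE}{T}+2\cosh\frac{\mu}{T}\Big).
\end{equation}
We use the gauge invariant Pauli-Villars regularization with $c_i=(1,-3,3,-1)$ and $m_i^2=m^2+i\Lambda^2$, $i=0,\dots,3$, which makes the trace converge. Since $\Omega$ is even in $\mu$, we take $\mu\geq0$. We put $M=\mu+|V_5|$ and $\alpha=e^2/4\pi$, and assume that $\Lambda\geq100\max(T,m,M)$.

Our main result is the inequality
\begin{equation}\label{main}
  \big|\Omega[\mathbf{A}]-\Omega[0]\big|\leq\frac{\kappa}{2}\langle\mathbf{B}^2\rangle .
\end{equation}
We prove it in two cases. (I) For any $T>0$ and any field, it holds with
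\begin{equation}\label{k1}
  \kappa=\kappa_1(T)=\frac{20\alpha}{3\pi}\Big(\ln\frac{\Lambda}{T}+2+\frac{\pi M}{8T}\Big).
\end{equation}
(II) Let $0\leq T\leq\mu/20$, $m\leq\mu/10$, and $|V_5|\leq\mu/100$. Let $|\mathbf{B}|\leq B_*$, and let $\mathbf{B}$ contain only wave numbers $|\mathbf{k}|\leq k_*$, with $13k_*^2<8\mu^2$. Then it holds with the temperature independent constant
\begin{equation}\label{k2}
  \kappa=\kappa_1\Big(\frac{\mu}{20}\Big)+13\pi\alpha\,\frac{(1+2eB_*/\mu^2)^{3/2}}{1-13k_*^2/(8\mu^2)} .
\end{equation}

Let us collect the tools. Replacing $\bP$ by $\bP+\bm{\theta}$ and restricting to periodic spinors, we have $\tau X=(2\pi)^{-3}\int\dd^3\theta\,\mathrm{Tr}X(\bm{\theta})$, where the integral is over the Brillouin zone. All spectra are now discrete, and sums over eigenvalues below include this integral. The integrand is periodic in $\bm{\theta}$, so
\begin{equation}\label{Bloch}
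  \tau(\partial X/\partial\theta_j)=0 .
\end{equation}
This is Bloch's theorem on the absence of a net current~\cite{Yam}. We turn it into sum rules in the manner of Harrell and Stubbe~\cite{HarStu}. The derivative of a function $h(X)$ has the matrix elements $h[a,b](\partial X)_{ab}$, where $a,b$ are eigenvalues of $X$ and $h[a,b]=(h(a)-h(b))/(a-b)$.

We also use $[P_j,P_k]=\ii\varepsilon_{jkl}\cB_l$ and $D^2=\bP^2-\Sigma$, where $\Sigma=\bm{\sigma}\cdot\bm{\cB}$. The diamagnetic inequality~\cite{Sim} bounds the heat kernels, traced over the spin, by
\begin{equation}\label{dia}
  \mathrm{tr}\,\exp(-s\bP^2)(\mathbf{x},\mathbf{x})\leq\frac{2}{(4\pi s)^{3/2}},\qquad
  \mathrm{tr}\,\exp(-sD^2)(\mathbf{x},\mathbf{x})\leq\frac{2\exp(s\cB_*)}{(4\pi s)^{3/2}},
\end{equation}
where $\cB_*$ is any upper bound on $|\bm{\cB}|$. Finally, by Weyl's law the leading high energy asymptotics of a trace does not depend on $\mathbf{A}$.

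We begin with case (I). Consider a rational function $g(\lambda)=\sum_kd_k(\lambda-z_k)^{-1}$ with nonreal poles and $\sum d_k=\sum d_kz_k=\sum d_kz_k^2=0$. We shall show that
\begin{equation}\label{Xi}
  \delta\tau\,g(D)=\sum_kd_k\,\Xi(z_k),\qquad
  |\Xi(z)|\leq\frac{5|z|}{12\pi y^3}\langle\cB^2\rangle,\qquad y=|\mathrm{Im}\,z|,
\end{equation}
where $\Xi$ is analytic off the real axis and does not depend on $g$.

Put $R=(\bP^2-z^2)^{-1}$ and $\|X\|_2^2=\tau(X^\dagger X)$. For real $p$ we have $|p^2-z^2|^2=(p^2+|z|^2)^2-4p^2(\mathrm{Re}\,z)^2$. Thus $|p^2-z^2|\geq(p^2+|z|^2)y/|z|\geq2y|p|$. Equation~\eqref{dia} bounds the traced diagonal of $(\bP^2+|z|^2)^{-2}$ by $1/(4\pi|z|)$. Therefore
\begin{equation}\label{HS}
  \big\||\bm{\cB}|R\big\|_2^2\leq\frac{|z|}{4\pi y^2}\langle\cB^2\rangle,\qquad
  \|R\,\bP^2R^\dagger\|\leq\frac{1}{4y^2}.
\end{equation}
Writing $(D-z)^{-1}=(D+z)(D^2-z^2)^{-1}$ and using the resolvent identity twice, we get
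\begin{equation}\label{expand}
  (D-z)^{-1}=zR+DR+zR\Sigma R+DR\Sigma R+(D-z)^{-1}\Sigma R\Sigma R .
\end{equation}
Each term has a finite trace after the summation with the weights $d_k$. The second and third terms have zero spin trace. The trace of the fourth one is
\begin{equation}
  \tau\sum_kd_kP_jR_k\cB_jR_k=-\frac12\,\tau\frac{\partial}{\partial\theta_j}\Big(\cB_j\sum_kd_kR_k\Big)=0
\end{equation}
by Eq.~\eqref{Bloch}. By Eq.~\eqref{HS}, the trace of the last term is at most $|z|\langle\cB^2\rangle/(4\pi y^3)$ in modulus.

It remains to treat $zR$. Applying Eq.~\eqref{Bloch} to $X=P_jh(\bP^2)$ and summing over $j$, we find
\begin{equation}\label{virial}
  \tau\big[3h(\bP^2)+2\bP^2h'(\bP^2)\big]=\sum_{vw}\big\{h'(v)+h'(w)-2h[v,w]\big\}|\bP_{vw}|^2,
\end{equation}
where $v,w$ are eigenvalues of $\bP^2$. For $h(\bP^2)=R$ and $\xi=z^2$, the operator on the left is $R-2\xi R^2$, and the right-hand side is $W=\tau([R,P_j][R,P_j])$. To have convergent traces we use $\partial_\xi^2R$ instead of $R$. This gives, for $N=\tau R^2$,
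\begin{equation}\label{ode}
  -\partial_\xi(N+2\xi\partial_\xi N)=\partial_\xi^2W .
\end{equation}
Since $W=0$ at $\mathbf{A}=0$, the same equation holds for $\delta N$.

Now $[R,P_j]=-\ii\varepsilon_{kjl}R(P_k\cB_l+\cB_lP_k)R$. Each of the two orderings has a squared norm, summed over $j$, of at most $2\|R\bP^2R^\dagger\|\,\||\bm{\cB}|R\|_2^2$. Hence $|W|\leq|z|\langle\cB^2\rangle/(2\pi y^4)$. Integrating vertically away from the real axis, we define
\begin{equation}
  \Delta(z)=z\int_z^{z\pm\ii\infty}\frac{W(z')}{z'^2}\,\dd z',\qquad
  |\Delta(z)|\leq\frac{\langle\cB^2\rangle}{6\pi y^3}.
\end{equation}
This function is even in $z$ and obeys $\Delta-2\xi\partial_\xi\Delta=W$. So $\partial_\xi\Delta$ also solves Eq.~\eqref{ode}. The homogeneous solutions are $1$ and $(-\xi)^{-1/2}$, whereas $\partial_\xi\Delta$ and, by Weyl's law, $\delta N$ are $o(|\xi|^{-1/2})$ as $\xi\to-\infty$. Thus $\delta N=\partial_\xi\Delta$. Since $\partial_\xi R=R^2$ and $\sum d_kz_k=0$, we obtain $\delta\tau\sum d_kz_kR_k=\sum d_kz_k\Delta(z_k)$. This proves Eq.~\eqref{Xi} with $\Xi=z\Delta+\tau[(D-z)^{-1}\Sigma R\Sigma R]$.

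To apply it to $\Omega$, we introduce $\omega_n=(2n+1)\pi T$ and $X_n=(\lambda-V_5)^2+(\omega_n+\ii\mu)^2$. The function under the trace in Eq.~\eqref{Omega} equals
\begin{equation}
  -T\sum_n\sum_ic_i\ln(X_n+m_i^2)=T\sum_n\int_0^\infty\dd u\sum_i\frac{c_i}{X_n+m_i^2+u},
\end{equation}
and its trace converges absolutely. The integrand is a rational function of the required type. Its poles are $V_5\pm\ii\zeta$, where $\zeta^2=(\omega_n+\ii\mu)^2+m_i^2+u$ and $\mathrm{Re}\,\zeta>0$. Using $\dd u=2\zeta\dd\zeta$, we get
\begin{equation}\label{ell}
  \delta\Omega=-T\sum_n\sum_ic_i\ell(\zeta_i),\qquad
  |\ell'(\zeta)|\leq\frac{5}{6\pi}\frac{|\zeta|+|V_5|}{(\mathrm{Re}\,\zeta)^3}\langle\cB^2\rangle .
\end{equation}
Here $\zeta_i=y_i+\ii\eta_i$ is the value of $\zeta$ at $u=0$, and $\ell$ is the analytic function with $\ell'=-\ii[\Xi(V_5+\ii\zeta)-\Xi(V_5-\ii\zeta)]$.

The relations $y_i\eta_i=\omega_n\mu$ and $y_i^2-\eta_i^2=\omega_n^2-\mu^2+m_i^2$ show that $|\omega_n|\leq y_0\leq\dots\leq y_3$. They also show that the $\eta_i$ have a common sign, that $|\eta_i|\leq\mu$, and that $-\mu^2\leq y_i^2-\omega_n^2-m_i^2\leq0$. With $\ell_i=\ell(\zeta_i)$, we write $\sum c_i\ell_i=(\ell_0-\ell_1)-2(\ell_1-\ell_2)+(\ell_2-\ell_3)$. We go from $\zeta_i$ to $\zeta_{i+1}$ by changing first the real part and then the imaginary part. This yields
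\begin{equation}
  \Big|\sum_ic_i\ell_i\Big|\leq\frac{5\langle\cB^2\rangle}{6\pi}
  \Big[\Big(\frac{1}{|\omega_n|}-\frac{1}{y_3}\Big)+\Big(\frac{1}{y_1}-\frac{1}{y_2}\Big)+\frac{M}{2\omega_n^2}+\frac{5M}{y_1^2}\Big].
\end{equation}
We insert $y_1^2\geq\omega_n^2+0.99\Lambda^2$, $y_2^2\leq\omega_n^2+2.01\Lambda^2$, and $y_3^2\leq\omega_n^2+3.01\Lambda^2$. For a decreasing function $h$ one has $T\sum_nh(|\omega_n|)\leq2Th(\pi T)+\pi^{-1}\int_{\pi T}^\infty h$. We use this for the first two terms and sum the last two exactly. The four terms then contribute at most $\pi^{-1}$ times $\ln(\Lambda/T)+0.74$, $0.38$, $\pi M/8T$, and $0.08$, respectively. This proves Eqs.~\eqref{main} and~\eqref{k1}.

The constant $\kappa_1$ diverges as $T\to0$, so a degenerate gas needs another argument. We first derive an exact formula for $\delta\tau\,g(D)$ in terms of the Lorentz force $\mathbf{F}=\bm{\sigma}\times\bm{\cB}$. It obeys
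\begin{equation}\label{F}
  [D,\bP]=-\ii\mathbf{F},\qquad[D^2,\bm{\sigma}]=-2\ii\mathbf{F},\qquad\mathbf{F}^2=2\cB^2 .
\end{equation}
From now on $a,b$ are eigenvalues of $D$. Taking $s=\frac32(p^2+\cB_*)^{-1}$ in Eq.~\eqref{dia}, we bound the local density of states with $|\lambda|\leq p$ by $0.11(p^2+\cB_*)^{3/2}$. So, for any nonincreasing function $U$ vanishing at infinity,
\begin{equation}\label{Ubound}
  \sum_{ab}U\big(\min(|a|,|b|)\big)|\mathbf{F}_{ab}|^2\leq4\tau\big[U(|D|)\cB^2\big]
  \leq0.44\,\langle\cB^2\rangle\int_0^\infty(p^2+\cB_*)^{3/2}|\dd U(p)| .
\end{equation}

Let $g$ be a real Schwartz function. We write $g(\lambda)=G(\lambda^2)+\lambda\chi(\lambda^2)$ and put $f(w)=\int_0^1r^2G(r^2w)\dd r$, so that $3f+2wf'=G$. The formula is
\begin{align}
  \delta\tau\,g(D)&=\sum_{ab}K(a,b)|\mathbf{F}_{ab}|^2,\qquad K=\int_0^1J\,\dd s,\label{K}\\
  J&=f''(w)+s(1-s)\big[(a+b)^2f'''(w)+(a+b)\chi''(w)\big],\qquad w=sa^2+(1-s)b^2 .\notag
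\end{align}
To prove it, put $S_{ab}=|\bm{\sigma}_{ab}|^2$. Equation~\eqref{F} gives $|\mathbf{F}_{ab}|^2=\frac14(a^2-b^2)^2S_{ab}$. Equation~\eqref{Bloch} with $X=\sigma_jh(D)$, together with $\sigma_j\sigma_j=3$ and $\sigma_jD\sigma_j=-D$, gives
\begin{equation}\label{rules}
  \sum_{ab}h[a,b]S_{ab}=0,\qquad\sum_bS_{ab}=3,\qquad\sum_b(a+b)S_{ab}=2a .
\end{equation}
We take $h(\lambda)=Y(\lambda^2)$ with $Y(w)=-\int_w^\infty\chi$, and then $h(\lambda)=\lambda f(\lambda^2)$. In the latter case $h[a,b]=\frac12\{f(a^2)+f(b^2)+(a+b)^2f[a^2,b^2]\}$. Combining the three sum rules, we find
\begin{align}
  \tau\,D\chi(D^2)&=\sum_{ab}\frac{a+b}{2}\Big\{\frac{\chi(a^2)+\chi(b^2)}{2}-Y[a^2,b^2]\Big\}S_{ab},\\
  \tau\,G(D^2)&=\sum_{ab}\frac{(a+b)^2}{2}\Big\{\frac{f'(a^2)+f'(b^2)}{2}-f[a^2,b^2]+\frac{(a-b)^2}{2}f'[a^2,b^2]\Big\}S_{ab}.
\end{align}
Equation~\eqref{K} follows from the error formula of the trapezoidal rule,
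\begin{equation}
  \tfrac12\{h'(a^2)+h'(b^2)\}-h[a^2,b^2]=\tfrac12(a^2-b^2)^2\int_0^1s(1-s)h'''(w)\,\dd s .
\end{equation}
This derivation requires $f$ to decay rapidly, which means $\int_0^\infty r^2G(r^2)\dd r=0$, i.e., a vanishing free trace. In general we apply it to $G(w)-L^{-3}G(w/L^2)$ and let $L\to\infty$. By Weyl's law the trace of the subtracted function tends to the free trace of $G$. Its kernel is bounded by a constant times $(L+\min(|a|,|b|))^{-7}$, so it contributes $O(L^{-4})$ by Eq.~\eqref{Ubound}.

We now turn to case (II), in units with $\mu=1$. Let $0<T\leq T_1=1/20$. The potential at $T_1$ is controlled by case (I). The electron field contributes $\tau g(D)$ to the difference of the potentials at $T$ and $T_1$, where $g(\lambda)=\Gamma(\cE)$ and $\Gamma=\varphi_T-\varphi_{T_1}$. With $\Theta_T(x)=T\ln(1+\exp(-|x|/T))$ and $n_T(x)=1/(\exp(x/T)+1)$, we have
\begin{equation}\label{Gamma}
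  \Gamma=\sum_\pm(\Theta_{T_1}-\Theta_T)(\cE\pm1),\qquad
  \Gamma'=\sum_\pm(n_T-n_{T_1})(\cE\pm1),\qquad
  \Gamma''\leq-\sum_\pm n'_{T_1}(\cE\pm1).
\end{equation}
Put $p_0=1/\sqrt2$, $p_1=1.08$, and $q(p)=\min\{1,\exp[-20(p-p_1)]\}$. We need the following bounds, all uniform in $T$:
\begin{subequations}\label{gb}
\begin{align}
  &0\leq g\leq0.035,\qquad g''(\pm p)\leq5.01\,q(p)\quad(p\geq0),\label{ga}\\
  &-q(p)/4\leq\pm g'(\pm p)\leq0\quad(p\geq p_1),\qquad|g'(\pm p)|\leq0.7\,p^3q(p)\quad(p\geq p_0),\label{gb1}\\
  &\int_p^\infty|g''(\pm r)|\,\dd r\leq2q(p)\quad(p\geq p_0),\label{gc}\\
  &|g(\lambda)|\leq0.0027\quad\text{for complex }|\lambda|\leq0.8 .\label{gd}
\end{align}
\end{subequations}
The first one follows from $\Theta_T\leq\Theta_{T_1}\leq T_1\ln2$. Next, $g''$ is a convex combination of $\Gamma''$ and $\Gamma'/\cE$, with $\Gamma'(0)=0$ and $\Gamma''\leq5.01$. For $|\lambda|=p\geq p_1$ one has $\Gamma'\leq0$ and $\exp[-20(\cE-1)]\leq0.247q(p)$. This gives the rest of Eq.~\eqref{ga} and the first part of Eq.~\eqref{gb1}. For the second part we use in addition $|g'|\leq0.501$, and $|g'|\leq0.16$ for $p\leq0.9$, where $\cE\leq0.916$.

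For $p\leq p_1$, Eq.~\eqref{gc} holds because $g$ is the difference of two concave functions, whose slopes change by at most 1 on each side of $V_5$. For $p\geq p_1$ it follows from $|g''|=2g''_+-g''$, where $g''_\pm=\max(\pm g'',0)$. Finally, in the disk $|\lambda|\leq0.8$ we have $|\cE|\leq0.8162$. There $\varphi_T+1=-T\sum_\pm\ln(1+\exp[(\pm\cE-1)/T])$ is analytic in $\lambda$ and smaller than $0.00131$ in modulus, which gives Eq.~\eqref{gd}.

The key estimate is
\begin{equation}\label{key}
  K(a,b)\leq U(y),\qquad K(a,b)-\tfrac14g'[a,b]\geq-U(y),\qquad
  U(y)=2q(y)+\frac{1}{8\max(y,p_0)^4},
\end{equation}
where now $y=\min(|a|,|b|)$. By continuity, the symmetry $a\leftrightarrow b$, and the reflection of $a$, $b$, and $V_5$, we may assume that $a>|b|=y$. Put $p=\sqrt w\in[y,a]$. Since $w-s(1-s)(a+b)^2$ is a perfect square,
\begin{equation}\label{CS}
  s(1-s)(a+b)^2\leq p^2,\qquad s(1-s)(a+b)\leq p/2 .
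\end{equation}

First let $p\leq p_0$. By Eq.~\eqref{gd}, $|G|\leq0.0027$ and $|\chi|\leq0.0034$ for $|w|\leq0.64$. The Cauchy estimates give $|G''|\leq0.28$ and $|\chi''|\leq0.35$ for $0\leq w\leq1/2$. From $f''=\int_0^1r^6G''(r^2w)\dd r$ and $2wf'''=G''-7f''$ we obtain $|J|\leq\frac87\cdot0.28+\frac12p_0\cdot0.35<\frac12=1/(8p_0^4)$.

Now let $p\geq p_0$, and let $g_\mathrm{e}$ and $g_\mathrm{o}$ be the even and odd parts of $g$, evaluated at $p$. Differentiation gives
\begin{equation}
  f''=\frac{g_\mathrm{e}'-5Q}{4p^3},\qquad
  wf'''=\frac{g_\mathrm{e}''}{8p^2}+\frac{35Q-8g_\mathrm{e}'}{8p^3},\qquad
  \chi''=\frac{g_\mathrm{o}''}{4p^3}-\frac{3(pg_\mathrm{o}'-g_\mathrm{o})}{4p^5},
\end{equation}
where $Q=g_\mathrm{e}/p-3p^{-4}\int_0^pr^2g_\mathrm{e}(r)\dd r$, so that $|Q|\leq0.035/p$. By Eqs.~\eqref{gb} and~\eqref{CS}, the part of $J$ without second derivatives of $g$ is bounded by
\begin{equation}
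  \frac{1}{p^3}\Big(\frac34\max_\pm|g'(\pm p)|+\frac{25}{8}|Q|+\frac{3|g_\mathrm{o}|}{8p}\Big)\leq0.525\,q(p)+\frac{1}{8p^4}.
\end{equation}
In the remaining part we substitute $\dd s=2p\,\dd p/(a^2-b^2)$. It contributes $I_++I_-$ to $K$, where
\begin{equation}
  I_\pm=\int_{[y,a]\cap[p_0,\infty)}g''(\pm p)\rho_\pm\,\dd p,\qquad
  \rho_\pm=\frac{s(1-s)(a+b\pm2p)}{8p^3(a-b)} .
\end{equation}
Since $|a+b-2p|\leq a-b$, we have $|\rho_-|\leq1/(32p_0^3)$, and so $|I_-|\leq0.18\,q(y)$ by Eq.~\eqref{gc}. Equation~\eqref{CS} gives $0\leq\rho_+\leq1/[4(a-b)]$. Therefore
\begin{equation}
  I_+\leq\frac{1}{4(a-b)}\int_y^ag''_+,\qquad
  I_+-\frac14g'[a,b]\geq-\frac{1}{4(a-b)}\Big(\int_y^ag''_++\int_b^yg''\Big).
\end{equation}
The negative part of $g''$, which is singular at the Fermi surface as $T\to0$, has dropped out. We have $\int_y^ag''_+\leq5.01\,q(y)(a-y)$. Also $\int_b^yg''\leq5.01\,q(y)(y-b)$, by Eq.~\eqref{ga} if $y\leq p_1$ and by the signs in Eq.~\eqref{gb1} otherwise. As $0.525+0.18+5.01/4<2$, Eq.~\eqref{key} is proved.

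For this $U$ one finds $\int p^3|\dd U|<3.62$, and $\dd U$ is supported on $p^2\geq1/2$. Hence the right-hand side of Eq.~\eqref{Ubound} is at most
\begin{equation}
  C=1.6\,(1+2\cB_*)^{3/2}\langle\cB^2\rangle .
\end{equation}
For $\Phi=\delta\tau\,g(D)$, Eqs.~\eqref{K} and~\eqref{key} give
\begin{equation}\label{twosided}
  \frac14\sum_{ab}g'[a,b]|\mathbf{F}_{ab}|^2-C\leq\Phi\leq C .
\end{equation}

We do not estimate the sum on the left directly. Instead we note that it is a derivative of $\Phi$ itself. Let the field depend on an auxiliary parameter $u\geq0$ through $\partial_u\mathbf{A}=\nabla\times\mathbf{B}$. Then $\bm{\cB}_u=\exp(-u\nabla^2)\bm{\cB}$, and this backward heat flow exists for all $u$ because $\bm{\cB}$ has finitely many Fourier modes. We have $\partial_uD=-\bm{\sigma}\cdot(\nabla\times\bm{\cB})=\ii[P_j,F_j]$. Thus, by Eq.~\eqref{F},
\begin{equation}
  \frac{\dd\Phi}{\dd u}=\ii\,\tau\big([g'(D),P_j]F_j\big)=\sum_{ab}g'[a,b]|\mathbf{F}_{ab}|^2 .
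\end{equation}
So Eq.~\eqref{twosided} implies $\dd(\Phi\exp(-4u))/\dd u\leq4C(u)\exp(-4u)$.

Along the flow, $\langle\cB^2\rangle$ grows at most as $\exp(2k_*^2u)$. Bernstein's inequality~\cite{Boas} states that $\max|\partial_j\bm{\cB}|\leq k_*\max|\bm{\cB}|$ for such band-limited fields. Hence $\max|\bm{\cB}|$ grows at most as $\exp(3k_*^2u)$, and $C(u)\leq C(0)\exp(13k_*^2u/2)$. Moreover, since $g\geq0$, the function $\Phi(u)$ is bounded below by minus the free trace of $g$, which does not depend on $u$. Integrating over $0<u<\infty$, we arrive at
\begin{equation}\label{cold}
  -\frac{C(0)}{1-13k_*^2/8}\leq\Phi(0)\leq C(0).
\end{equation}

The regulator fields contribute similar terms with $\cE\geq\max(100,|\lambda|-0.01)$. By Eq.~\eqref{Gamma}, $\Gamma$ and its derivatives then carry the factor $\exp[-20(\cE-1)]$, and the same formulas for $J$ give $|K|\leq10^{-100}U$. Restoring the units, Eq.~\eqref{cold} adds to $\kappa_1(T_1)$ the last term of Eq.~\eqref{k2} with the coefficient $12.8\pi\alpha$. Rounding it to $13\pi\alpha$ absorbs the regulators. The case $T=0$ follows by dominated convergence. This completes the proof of Eq.~\eqref{main}.

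Let us find the consequences for the evolution of the field. If $\kappa<1$, the total free energy $\frac12\langle\mathbf{B}^2\rangle+\delta\Omega$ is at least $\frac12(1-\kappa)\langle\mathbf{B}^2\rangle$. So $\mathbf{B}=0$ is its unique minimum in the class considered. For $T>0$, an infinitesimal helical field $\mathbf{A}=A_0(\cos kx_3,\pm\sin kx_3,0)$ has $\delta\Omega\approx\frac12A_0^2(\Pi_T\pm k\Pi_2)$, where $\Pi_T$ is the static transverse form factor. Equation~\eqref{main} therefore gives
\begin{equation}\label{Pi2}
  |\Pi_2(0,k)|\leq\kappa k .
\end{equation}
The result $\Pi_2(0)=0$ of Ref.~\cite{Dvo} is the limit $k\to0$ of this bound, now valid to all orders in $V_5$. In particular, with a gauge invariant regularization, the exchange graphs emphasized in Ref.~\cite{WLB} give no static CS term.

Next let the plasma be in an arbitrary state. Let $\mathcal{D}$ be the amount by which its energy density, minus $T$ times the entropy density and $\mu$ times the net electron density, exceeds $\Omega[\mathbf{A}]$ in the instantaneous field. By the Gibbs variational principle, $\mathcal{D}\geq0$. Our only dynamical assumption is the second law, namely that
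\begin{equation}
  \mathcal{F}=\tfrac12\langle\mathbf{E}^2+\mathbf{B}^2\rangle+\Omega[\mathbf{A}]+\mathcal{D}
\end{equation}
does not increase. It holds for a closed system, and for one in contact with a bath at $T$ and $\mu$. Collisions, chirality flips, and flows are all allowed. Using Eq.~\eqref{main} at the times $0$ and $t$, we get
\begin{equation}\label{evol}
  (1-\kappa)\langle\mathbf{B}^2\rangle_t+\langle\mathbf{E}^2\rangle_t\leq(1+\kappa)\langle\mathbf{B}^2\rangle_0+\langle\mathbf{E}^2\rangle_0+2\mathcal{D}_0 .
\end{equation}
If initially $\mathbf{E}=0$ and the plasma is in equilibrium with the seed field, the root mean square field can grow at most by the factor $\sqrt{(1+\kappa)/(1-\kappa)}$. Any larger growth must be paid for by the initial departure from equilibrium.

To get numbers, we take $\Lambda=100\,\mathrm{GeV}$, where the Fermi theory ends. The charge in Eq.~\eqref{H} is the bare one, so $\alpha^{-1}=137.04-(3\pi)^{-1}\ln(3\Lambda^2/8m^2)>134$. Let $5.2\,\mathrm{MeV}\leq\mu\leq0.99\,\mathrm{GeV}$ and $|V_5|\leq\mu/100$. The latter condition is very weak, since $V_5$ is of the order of $10\,\mathrm{eV}$ in a neutron star. For $\mu/20\leq T\leq1\,\mathrm{GeV}$, Eq.~\eqref{k1} gives $\kappa<0.37$ for all fields. For $0\leq T\leq\mu/20$, Eq.~\eqref{k2} with $k_*=\mu/5$ and $eB_*=\mu^2/10$ gives $\kappa<0.8$. At $\mu=100\,\mathrm{MeV}$ this class contains all fields up to $1.6\times10^{17}\,\mathrm{G}$ with wavelengths above $62\,\mathrm{fm}$, which includes the macroscopic fields attributed to magnetars. As long as the field stays in this class, the amplification factor is less than 3.

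We should state the limits of the result. The field is classical and the weak potentials are uniform. Thus we omit photon exchange between the fermions, as well as the modulation of the weak potentials by the field. At first order in $G_\mathrm{F}$ the latter is the vertex graph, and Refs.~\cite{BRS,Dvo,WLB} agree that it does not contribute to the static CS term. The regulators couple to $V_5$ in the same way as the electron does. We add no counterterm $V_5\mathbf{A}\cdot\mathbf{B}$, because it would break gauge invariance as soon as $V_5$ varied in space. For $T\geq m$, the bound for unrestricted fields gives $\kappa<1$ up to $M=120\,T$. In colder matter we have not proved stability against fields outside the class (II), nor for a nonrelativistic gas. The constants are not optimal: the logarithm in Eq.~\eqref{k1} is ten times the actual vacuum polarization.

In conclusion, the weak interaction in Eq.~\eqref{H} cannot make an equilibrium $e^-e^+$ plasma produce a macroscopic magnetic field, either through a linear instability or through a transition to a helical or domain state of finite amplitude. Within the stated classes, the magnetic energy at all times is bounded by a fixed multiple of the free energy supplied initially. A seed field in a magnetar can therefore gain less than a factor of 3 from this source.

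The conclusion is stronger for the hot plasma of the early universe. For $m\leq T\leq1\,\mathrm{GeV}$ and $M\leq T$, Eq.~\eqref{k1} gives $\kappa<0.24$ with no restriction on the field. At fixed $T$ and $\mu$, the amplification factor is then below 1.3.

\begin{thebibliography}{99}

\bibitem{BRS} A.~Boyarsky, O.~Ruchayskiy, and M.~Shaposhnikov, Phys. Rev. Lett. \textbf{109}, 111602 (2012).

\bibitem{Dvo} M.~Dvornikov, Phys. Rev. D \textbf{90}, 041702 (2014), arXiv:1405.3059.

\bibitem{WLB} J.~Wang, Y.~Liu, and L.~Bian, arXiv:2611.04304.

\bibitem{Vil} A.~Vilenkin, Phys. Rev. D \textbf{22}, 3067 (1980).

\bibitem{HLR} D.~Hou, H.~Liu, and H.-c.~Ren, J. High Energy Phys. 05 (2011) 046.

\bibitem{Yam} N.~Yamamoto, Phys. Rev. D \textbf{92}, 085011 (2015).

\bibitem{Zub} M.~A.~Zubkov, arXiv:1605.08724.

\bibitem{Bra1} B.~B.~Brandt, G.~Endr\H{o}di, E.~Garnacho-Velasco, and G.~Mark\'o, arXiv:2405.09484.

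\bibitem{Ibe} Y.~Ibe and H.~Sumiyoshi, arXiv:1605.04567.

\bibitem{Bra2} B.~B.~Brandt \textit{et al.}, arXiv:2409.17616.

\bibitem{LCCC} H.~J.~Lee, V.~Canuto, H.-Y.~Chiu, and C.~Chiuderi, Phys. Rev. Lett. \textbf{23}, 390 (1969).

\bibitem{SuhMat} I.-S.~Suh and G.~J.~Mathews, arXiv:1005.2139.

\bibitem{Fry} M.~P.~Fry, arXiv:hep-th/9606037.

\bibitem{GHLS} P.~Gravejat, C.~Hainzl, M.~Lewin, and \'E.~S\'er\'e, Arch. Ration. Mech. Anal. \textbf{208}, 603 (2013).

\bibitem{Mor} U.~Morellini, arXiv:2404.12733; W.~Borrelli and U.~Morellini, arXiv:2601.16743.

\bibitem{EFS} L.~Erd\H{o}s, S.~Fournais, and J.~P.~Solovej, arXiv:1105.0512.

\bibitem{Ivr} V.~Ivrii, arXiv:1108.4188.

\bibitem{FLLS} R.~L.~Frank, M.~Lewin, E.~H.~Lieb, and R.~Seiringer, arXiv:1108.4246.

\bibitem{NotRaf} D.~N\"otzold and G.~Raffelt, Nucl. Phys. B \textbf{307}, 924 (1988).

\bibitem{HarStu} E.~M.~Harrell and J.~Stubbe, Trans. Am. Math. Soc. \textbf{349}, 1797 (1997); arXiv:0903.0563.

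\bibitem{Sim} B.~Simon, \textit{Functional Integration and Quantum Physics} (Academic Press, New York, 1979).

\bibitem{Boas} R.~P.~Boas, \textit{Entire Functions} (Academic Press, New York, 1954).

\end{thebibliography}

\end{document}
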